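\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Positive solutions of kinetic Fokker--Planck equations]{Nonuniqueness of positive solutions of kinetic Fokker--Planck equations with absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the kinetic Fokker--Planck equation in $\Om\times\R^d$, with $\Om$ bounded. We study Widder's problem for this equation: is a nonnegative solution determined by its initial and inflow data? The answer is negative in every convex $C^2$ domain of dimension $d\ge2$, and in a class of nonconvex domains, for any smooth force and any friction. We construct a positive solution, continuous up to the boundary, all of whose data vanish. We also construct a positive stationary solution with zero inflow. These solutions are bounded by $Ce^{C|v|^3}$ and the exponent $3$ is optimal. In the absence of a force, the answer is affirmative in intervals and in rectangular boxes of any dimension.
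\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns nonnegative solutions of the equation
\begin{equation}\label{K}
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v\big((F(x)-\gamma v)f\big)=\tfrac12\Delta_vf
\end{equation}
in $(0,T)\times D$, $D=\Om\times\R^d$. Here $\Om\subset\R^d$ is either a bounded $C^2$ domain or a box $\prod_i(0,\ell_i)$, $\gamma\in\R$ and $F\in C_c^\infty(\R^d;\R^d)$. Only the values of $F$ in $\overline\Om$ are relevant. Put
\[
L=\tfrac12\Delta_v+v\cdot\nabla_x+(F(x)-\gamma v)\cdot\nabla_v,
\]
so that \eqref{K} reads $\partial_tf=L^*f$. Boundary values are prescribed on
\[
\Gamma=\{(x,v):\ x\in\partial\Om,\ v\cdot n(x)\le0\},
\]
where $n$ is the outer unit normal. For a box, $n(x)$ may be the normal of any face containing $x$.

\begin{definition}
A \emph{solution} of \eqref{K} is a function in $C([0,T)\times\overline D)$ which is smooth and satisfies the equation in $(0,T)\times D$. Its \emph{data} are its restrictions to $\{0\}\times\overline D$ and $[0,T)\times\Gamma$. A solution with zero data is called a \emph{null solution}.
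\end{definition}

No condition is imposed as $|v|\to\infty$. For the heat equation, Widder \cite{Wi} showed that nonnegativity can replace any growth condition in the uniqueness theorem. Ishige and Murata \cite{IM} extended this to large classes of parabolic equations on domains and manifolds. Murata \cite{Mu1,Mu2} showed that uniqueness can fail, for instance in the presence of rapidly growing potentials, and related the additional solutions to the Martin boundary. These works deal with operators that are elliptic in all space variables. For Kolmogorov equations in the whole space, Widder's theorem was proved by Polidoro \cite{Po}; see also Kogoj, Pinchover and Polidoro \cite{KPP}.

In bounded domains, uniqueness for \eqref{K} is known under boundedness or integrability conditions in $v$. We refer to Carrillo \cite{Ca}, Hwang, Jang and Vel\'azquez \cite{HJV1}, and Hwang, Jang and Jung \cite{HJJ}. Leli\`evre, Ramil and Reygner \cite{LRR} proved uniqueness of bounded classical solutions in $C^2$ domains of any dimension. Kim and Weidner \cite{KW1,KW2} recently obtained Liouville theorems in the half-space, under growth conditions, and boundary Harnack estimates near the grazing set. Nonuniqueness is known for an inelastic reflection law \cite{HJV2}, where it is caused by the grazing set.

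There remains the question whether Widder's theorem holds for \eqref{K} when the wall is absorbing. To our knowledge it has not been decided in any bounded domain. Since the theorem holds in the whole space, and an absorbing wall only removes particles, one might expect an affirmative answer. It turns out that the answer depends on the dimension and on the shape of $\Om$.

\begin{definition}
A bounded $C^2$ domain satisfies \emph{condition (G)} if no segment contained in $\overline\Om$ is normal to $\partial\Om$ at one endpoint and tangent to $\partial\Om$ at the other.
\end{definition}

Every convex $C^2$ domain satisfies (G). Indeed, a segment in $\overline\Om$ which is tangent at one endpoint lies in a supporting hyperplane, so it is tangent at the other endpoint too. Spherical shells and thin tubular neighborhoods of smooth closed submanifolds also satisfy (G).

Let $Z=(X,V)$ be the Langevin process generated by $L$,
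\[
dX_t=V_t\,dt,\qquad dV_t=(F(X_t)-\gamma V_t)\,dt+dB_t,
\]
and let $\P_z$ be its law when $Z_0=z=(x,v)$. Denote by $\tau$ the exit time of $X$ from $\Om$ and by $\sigma_M$ the first time when $|V_t|\le M$. For $z\in D$ put
\[
q_M(z)=\P_z(\sigma_M<\tau),\qquad
h(z)=\int_0^\infty e^{-t}\,\P_z(t<\tau,\ |V_t|<1)\,dt .
\]
Our basic estimate compares these two functions at high speed.

\medskip
\noindent\textbf{Proposition I.} \emph{Assume that $d\ge2$ and that $\Om$ satisfies (G). There exist a constant $C$ and points $\zeta_n\in D$, with speeds tending to infinity, such that}
\begin{equation}\label{key}
q_M(\zeta_n)\le Ce^{CM^3}h(\zeta_n)\qquad\forall M\ge1,\ \forall n .
\end{equation}

\medskip
The results on equation \eqref{K} are as follows.

\medskip
\noindent\textbf{Theorem A.} \emph{Assume that $d\ge2$ and that $\Om$ satisfies (G). Let $F$ and $\gamma$ be arbitrary.}

\smallskip
\noindent\textsc{i. Nonuniqueness.} \emph{There exists a null solution $f$ of \eqref{K}, with $T=\infty$, such that}
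\[
0<f(t,x,v)\le Ce^{C|v|^3}\quad\text{in }(0,\infty)\times D .
\]

\noindent\textsc{ii. Stationary solutions.} \emph{There exists $g\in C(\overline D)\cap C^\infty(D)$ such that}
\[
L^*g=0\ \text{ and }\ 0<g\le Ce^{C|v|^3}\ \text{ in }D,\qquad g=0\ \text{ on }\Gamma .
\]

\medskip
\noindent\textbf{Theorem B.} \emph{Assume that $F=0$ and that $\Om$ is a box, $d\ge1$. Then two nonnegative solutions of \eqref{K} with the same data coincide.}

\medskip
\noindent\textbf{Corollary B1.} \emph{Let $F=0$ and let $\Om$ be a bounded convex $C^2$ domain. Nonnegative solutions of \eqref{K} are determined by their data if and only if $d=1$.}

\medskip
Thus uniqueness holds in a square and is lost when its corners are smoothly rounded, however slightly. The next result shows that the cubic exponent in Theorem A cannot be lowered.

\medskip
\noindent\textbf{Theorem C.} \emph{There exists $c=c(d)>0$ such that every null solution of \eqref{K}, of any sign, satisfying
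$|f|\le C\exp(c|v|^3/\operatorname{diam}\Om)$ vanishes identically.}

\medskip
\noindent\emph{Remark.} (i) The mechanism behind Theorem A can be seen in the unit disc. The curve $\xi(t)=(\cos\log t,\sin\log t)$ satisfies $\xi^{(4)}=-10t^{-4}\xi$. Integration by parts shows that, on each interval $[s,\infty)$, it minimizes $\int|\ddot\xi|^2$ among curves in the closed disc with the same initial position and velocity. Its speed is $1/t$. So the least unlikely way for a fast tangential particle to survive is to circle along the wall, slowing down through all scales. In an interval it simply brakes in front of the wall. This example is not used in the proofs.

\noindent(ii) We do not classify the null solutions. Nor do we decide the uniqueness question for $C^2$ domains that violate (G), or for boxes with $F\ne0$.

\medskip
Section 2 is devoted to the absorbed process and ends with the proof of Proposition I. Theorems A--C are proved in Section 3.

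We rely on the properties of the absorbed transition density established in \cite{LRR}, on the Cameron--Martin formula and on Schilder's theorem \cite{DZ}. Obtaining positive solutions as limits of normalized kernels is Martin's method \cite{Ma}. The proof of \eqref{key} forces trajectories through a controlled set at successive scales, in the spirit of Ancona \cite{An}. The action $\int|\ddot\xi|^2$ is standard in the study of random acceleration (see e.g. \cite{Me}), and logarithmic spirals are familiar in optimal control \cite{ZB}.

\section{The absorbed Langevin process}

In this section $\Om$ is a bounded $C^2$ domain.

\subsection{Some basic facts}

By \cite[Section 2]{LRR}, the process killed at time $\tau$ has a transition density $p_t(z,z')$ with the following properties. It is continuous in $(0,\infty)\times\overline D\times\overline D$, and smooth and positive in $(0,\infty)\times D\times D$. It satisfies $\partial_tp=L^*p$ in the variable $z'$ and vanishes for $z'\in\Gamma$. For $t\le1$ it is bounded by a multiple of the Gaussian transition density of the unkilled process with $F=0$ and a larger noise intensity. In particular,
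\begin{equation}\label{gauss}
p_t(z,z')\le Ct^{-2d}\exp\big(-c|v'-e^{-\gamma t}v|^2/t\big),\qquad 0<t\le1 .
\end{equation}
We put $p_t=0$ for $t\le0$.

\begin{lemma}\label{kernel}
There exist $C,c>0$ such that, if $M\ge1$, $|v|=2M$ and $|v'|\le M$, then
\[
p_t(z,z')\le Ce^{-ct-c/t}\qquad\forall t>0 .
\]
\end{lemma}

\begin{proof}
Choose $t_0\in(0,1]$ with $e^{-|\gamma|t_0}\ge3/4$. For $t\le t_0$ we have $|v'-e^{-\gamma t}v|\ge1/2$, and the bound follows from \eqref{gauss}. For $t>t_0$, \eqref{gauss} gives $p_t(z,z')\le C\,\P_z(\tau>t-t_0)$. Now $X_1$ is the sum of a deterministic vector, a nondegenerate Gaussian vector whose law does not depend on $z$, and a uniformly bounded term. Hence $\sup_z\P_z(\tau>1)<1$, and $\sup_z\P_z(\tau>t)$ decays exponentially.
\end{proof}

Let $\P^0_z$ be the law of $Z$ when $F=0$ and $\gamma=0$. By Girsanov's theorem and It\^o's formula, the logarithm of $d\P_z/d\P^0_z$ up to time $t$ equals
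\[
\Big[F(X)\cdot V-\tfrac\gamma2|V|^2\Big]_0^t-\int_0^t\Big(V\cdot DF(X)V+\tfrac12|F(X)-\gamma V|^2-\tfrac{\gamma d}2\Big)ds .
\]
Therefore, if $R\ge1$ and $E$ is an event determined by the path up to a time $t\le2$, on which $\sup_{[0,t]}|V|\le C_1R$, then
\begin{equation}\label{girs}
e^{-CR^2}\P^0_z(E)\le\P_z(E)\le e^{CR^2}\P^0_z(E),
\end{equation}
with $C=C(C_1,F,\gamma,d)$. The strong Markov property gives, for every stopping time $\rho$,
\begin{equation}\label{exc}
\E_z\big[e^{-\rho}h(Z_\rho);\ \rho<\tau\big]\le h(z).
\end{equation}

To study the process at speed $R$ we put $Y_t=X_{t/R}$. For $z=(x,v)$, denote by $\P^R_z$ the law of $Y$ when $Z_0=(x,Rv)$, and put $h_R(z)=h(x,Rv)$. Then
\[
d\dot Y=\big(R^{-2}F(Y)-\gamma R^{-1}\dot Y\big)dt+R^{-3/2}dW,
\]
where $W$ is a Brownian motion. The \emph{state} of a path $\xi$ at time $t$ is the pair $(\xi(t),\dot\xi(t))$. We write
\[
\|\xi\|_T=\max_{[0,T]}|(\xi,\dot\xi)|,\qquad I_T(\xi)=\frac12\int_0^T|\ddot\xi|^2dt,\qquad I=I_\infty,
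\]
with $I_T(\xi)=\infty$ if $\dot\xi$ is not locally absolutely continuous.

Suppose that $z_n\to z$ and $R_n\to\infty$. Under $\P^{R_n}_{z_n}$, the path $Y$ is the image of $R_n^{-3/2}W$ under a map that converges, uniformly on bounded sets, to $w\mapsto x+tv+\int_0^tw$. By Schilder's theorem and the contraction principle \cite{DZ}, for every closed set $\mathcal C\subset C^1([0,T];\R^d)$,
\begin{equation}\label{LD}
\limsup_{n\to\infty}R_n^{-3}\log\P^{R_n}_{z_n}(\mathcal C)\le-\inf\{I_T(\xi):\ \xi\in\mathcal C,\ (\xi(0),\dot\xi(0))=z\}.
\end{equation}

\subsection{Paths of least acceleration}

For $z\in\overline D$ let $\cA(z)$ be the set of $C^1$ paths $\xi:[0,\infty)\to\overline\Om$ with initial state $z$ and $I(\xi)<\infty$. Put
\[
S(z)=\inf\{I(\xi):\ \xi\in\cA(z)\}\in[0,\infty].
\]
A linear change of time gives $S(x,\lambda v)=\lambda^3S(x,v)$ for $\lambda>0$. If $\xi\in\cA(z)$ then, for every $s>0$,
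\[
|\dot\xi(t)|\le s^{-1}\operatorname{diam}\Om+s^{1/2}\|\ddot\xi\|_{L^2(t,\infty)},
\]
so $\dot\xi(t)\to0$ as $t\to\infty$. Moreover $\dot\xi\in L^4(0,\infty)$, because integration by parts gives
\[
\int_0^s|\dot\xi|^4\le C+C\|\ddot\xi\|_{L^2}\Big(\int_0^s|\dot\xi|^4\Big)^{1/2}
\]
with $C$ independent of $s$. For any path $\xi$ we denote by $T_0(\xi)\le\infty$ the first zero of $\dot\xi$.

We introduce two compact subsets of $\overline\Om\times\mathbb S^{d-1}$. The first is the set of tangential states,
\[
\cT=\{(x,v):\ x\in\partial\Om,\ |v|=1,\ v\cdot n(x)=0\}.
\]
It is nonempty when $d\ge2$. The second, $\cP$, consists of the states $(x,v)$ for which there is $s\ge0$ such that
\[
[x,x+sv]\subset\overline\Om,\qquad x+sv\in\partial\Om,\qquad n(x+sv)=v .
\]
Condition (G) says that $\cT\cap\cP=\emptyset$.

Starting from a state in $\cT$, one can follow a great circle of an interior tangent ball, of fixed radius, with speed $(1-t)_+$. Hence
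\begin{equation}\label{A0}
A_0:=\sup_{\cT}S<\infty .
\end{equation}

\begin{lemma}\label{contact}
Assume (G). Let $z\in(\overline\Om\times\mathbb S^{d-1})\setminus\cP$ and let $\xi\in\cA(z)$ satisfy $I(\xi)=S(z)$. Then there exists $t_1\in(0,T_0(\xi))$ such that
\[
\xi(t_1)\in\partial\Om,\qquad \dot\xi(t_1)\cdot n(\xi(t_1))=0,\qquad 0<|\dot\xi(t_1)|<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Write $T_0=T_0(\xi)$. At any positive time when $\xi$ touches $\partial\Om$, its velocity is tangential. Also $\dot\xi(t)\to0$ as $t\uparrow T_0$. So it suffices to show that the contact times accumulate at $T_0$ from the left.

Suppose that they do not. Let $t_0$ be the last contact time in $(0,T_0)$, or $t_0=0$ if there is none. On $(t_0,T_0)$ the constraint is inactive, so $\xi$ is a nonconstant polynomial of degree at most three. Since $\Om$ is bounded, $T_0<\infty$. By minimality, $\xi$ equals a constant $y$ on $[T_0,\infty)$. Thus
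\[
\xi(t)=y+\tfrac12(T_0-t)^2a+\tfrac16(T_0-t)^3j,\qquad t_0\le t\le T_0,
\]
for some $a,j\in\R^d$.

Call a vector $e$ \emph{inward} if either $y\in\Om$, or $y\in\partial\Om$ and $e\cdot n(y)<0$. Let $e$ be inward and let $\chi\ge0$ be a smooth function supported sufficiently close to $T_0$. Then $\xi+\eps\chi e\in\cA(z)$ for small $\eps>0$, and therefore
\[
0\le\int_{t_0}^{T_0}\ddot\xi\cdot e\,\ddot\chi\,dt=(a\cdot e)\,\dot\chi(T_0)+(j\cdot e)\,\chi(T_0).
\]
We may take $\chi(T_0)=1$ and choose $\dot\chi(T_0)$ arbitrarily. It follows that $a\cdot e=0$ and $j\cdot e\ge0$ for every inward $e$. Hence $a=0$ and, since $\xi$ is not constant, $j\neq0$. This forces $y\in\partial\Om$ and $j=-|j|n(y)$.

Consequently $\xi$ approaches $y$ along the normal line, and the state $(\xi(t_0),\dot\xi(t_0)/|\dot\xi(t_0)|)$ belongs to $\cP$. If $t_0=0$ this contradicts $z\notin\cP$. If $t_0>0$ the same state belongs to $\cT$, which contradicts (G).
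\end{proof}

\subsection{Estimates for tubes of trajectories}

We first bound $h$ from below at points away from the wall.

\begin{lemma}\label{lower}
Let $\eta\in\cA(z)$ stay at a positive distance from $\partial\Om$. For every $\eps>0$ there exist $r,R_0>0$ such that
\[
h_R(z')\ge\exp\big(-R^3(I(\eta)+\eps)\big)\qquad\text{if }|z'-z|<r,\ R\ge R_0 .
\]
\end{lemma}

\begin{proof}
Since $\dot\eta\to0$, we can bring $\eta$ to rest at a late time $T_1$ with an arbitrarily small increase of $I$. Then we add $\psi(t)\big(x'-x+t(v'-v)\big)$, where $\psi$ is a smooth cutoff equal to $1$ near $0$ and vanishing for $t\ge1$. For $z'$ near $z$ this produces a path $\tilde\eta\in\cA(z')$ such that $I(\tilde\eta)\le I(\eta)+\eps/2$. It is constant after time $T_1\ge1$, has bounded speed, and stays at distance at least $\delta\in(0,1)$ from $\partial\Om$, all uniformly in $z'$.

For $R\ge T_1$ consider the event
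\[
E=\big\{|V_t-R\,\dot{\tilde\eta}(Rt)|<\delta/2\ \text{ for all }t\le2\big\}.
\]
By the Cameron--Martin formula, symmetry and Jensen's inequality,
\[
\P^0_{(x',Rv')}(E)\ge e^{-R^3I(\tilde\eta)}\,\P\big(\sup_{t\le2}|B_t|<\delta/2\big).
\]
On $E$ we have $\tau>2$, and $|V_t|<1$ for $1\le t\le2$. The assertion now follows from \eqref{girs} and the definition of $h$.
\end{proof}

No such bound holds uniformly up to the wall. We use instead the following relative estimate, which is valid for all starting points.

\begin{proposition}\label{tube}
Let $z\in\overline D$ with $S(z)<\infty$. Let $\xi:[0,T]\to\R^d$ have initial state $z$, with $I_T(\xi)<\infty$. For every $\eps>0$ there exist $r,R_0>0$ such that, for all $z'\in D$ and $R\ge R_0$,
\begin{equation}\label{tubeest}
\P^R_{z'}\big(\|Y-\xi\|_T<r,\ Y([0,T])\subset\Om\big)\le e^{R^3(S(z)-I_T(\xi)+\eps)}\,h_R(z').
\end{equation}
\end{proposition}

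\begin{proof}
We translate the trajectories in question onto a nearly optimal path that has been pushed into $\Om$.

\smallskip
\emph{Step 1: the translation.} Fix $\nu\in C_c^\infty(\R^d;\R^d)$ with $\nu\cdot n<0$ on $\partial\Om$. There exists $c\in(0,1)$ such that
\begin{equation}\label{cone}
y+\theta(\nu(y')+e)\in\Om\quad\text{if }y\in\overline\Om,\ |y'-y|\le c,\ |e|\le c,\ 0<\theta\le c .
\end{equation}
Choose $\eta_0\in\cA(z)$ with $I(\eta_0)<S(z)+\eps$. Since $\dot\eta_0\in L^4$, we have $I(\nu(\eta_0))<\infty$.

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $\beta>0$ and $\kappa\in(0,T)$ put
\[
\chi_\kappa(t)=\chi(t/\kappa),\qquad\theta=\beta\kappa^{3/2},\qquad m_0=\eta_0-\xi+\theta\nu(\eta_0).
\]
Define $\eta=\xi+\chi_\kappa m_0$ on $[0,T]$ and $\eta=\eta_0+\theta\nu(\eta_0)$ on $[\kappa,\infty)$. The two definitions agree on $[\kappa,T]$.

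The paths $\eta_0$ and $\xi$ have the same initial state and square integrable accelerations. Hence, on $[0,\kappa]$,
\[
|\eta_0-\xi|=o(\kappa^{3/2}),\qquad|\dot\eta_0-\dot\xi|=o(\kappa^{1/2})\qquad\text{as }\kappa\to0 .
\]
It follows that $\|\ddot\eta-\ddot\eta_0\|_{L^2(0,\infty)}\le C\beta+o(1)$. We fix $\beta$, and then $\kappa$, so that
\[
I(\eta)<S(z)+\eps,\qquad\theta\le c,\qquad|\eta_0-\xi|\le c\theta/2\ \text{ on }[0,\kappa].
\]
By \eqref{cone}, the path $\eta(T+\cdot)$ stays at distance at least $c\theta$ from $\partial\Om$. Let $r_1$ be the radius provided by Lemma \ref{lower} for this path and this $\eps$.

Choose $m\in C^\infty([0,T];\R^d)$ so close to $m_0$ in $H^2(0,T)$ that $k:=\chi_\kappa m$ satisfies
\[
|m-m_0|\le c\theta/2,\qquad\|\xi+k-\eta\|_T<r_1/2,\qquad I_T(\xi+k)\le I_T(\eta)+\eps .
\]
Let $r<\min(c\theta/2,r_1/2)$. We claim that
\begin{equation}\label{inside}
t\le T,\quad y\in\Om,\quad|y-\xi(t)|<r\quad\Longrightarrow\quad y+k(t)\in\Om .
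\end{equation}
Indeed, for $t\le\kappa$,
\[
y+k=y+\chi_\kappa\theta\big(\nu(\eta_0)+e\big),\qquad e=(\eta_0-\xi+m-m_0)/\theta,
\]
and $|\eta_0-y|\le c$. For $t\ge\kappa$,
\[
y+k=\eta_0+\theta\big(\nu(\eta_0)+e\big),\qquad e=(y-\xi+m-m_0)/\theta .
\]
In both cases $|e|\le c$, so \eqref{inside} follows from \eqref{cone}.

\smallskip
\emph{Step 2: comparison of probabilities.} Let $E$ be the set of paths in \eqref{tubeest}. Denote by $\P^{0,R}_{z'}$ the law of $Y$ when $F=0$, $\gamma=0$. As $k$ vanishes near $0$, the Cameron--Martin formula gives
\[
\P^{0,R}_{z'}(E+k)=\E^{0,R}_{z'}\Big[\exp\Big(-R^3\int_0^T\ddot k\cdot d\dot Y-R^3I_T(k)\Big);\ E\Big].
\]
Since $k$ is smooth, integration by parts shows that on $E$ the stochastic integral differs from $\int_0^T\ddot k\cdot\ddot\xi$ by at most $C_kr$. We reduce $r$ so that $C_kr\le\eps$. Using \eqref{girs} for $E$ and for $E+k$, we obtain
\[
\P^R_{z'}(E+k)\ge\exp\big(-R^3(I_T(\xi+k)-I_T(\xi)+\eps)-CR^2\big)\,\P^R_{z'}(E).
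\]
By \eqref{inside}, every path in $E+k$ stays in $\Om$ up to time $T$. Its state at time $T$ is within $r_1$ of the state of $\eta$. Hence \eqref{exc} and Lemma \ref{lower} give, for large $R$,
\begin{align*}
h_R(z')&\ge e^{-T/R}\,e^{-R^3(I(\eta)-I_T(\eta)+\eps)}\,\P^R_{z'}(E+k)\\
&\ge e^{-R^3(S(z)-I_T(\xi)+5\eps)}\,\P^R_{z'}(E).
\end{align*}
This is \eqref{tubeest} with $5\eps$ in place of $\eps$.
\end{proof}

\subsection{Induction on the speed}

In this subsection $d\ge2$ and (G) holds. Fix a compact neighborhood $\cN$ of $\cT$ in $\overline\Om\times\mathbb S^{d-1}$ which does not meet $\cP$, and put
\[
\widehat\cN=\{(x,Rv):\ (x,v)\in\cN,\ x\in\Om,\ R>0\}.
\]
Fix $z_*=(x_*,v_*)\in\cN$ with $x_*\in\Om$. Applying Lemma \ref{lower} to a path that stops near $x_*$, we can choose $A>A_0$ such that
\begin{equation}\label{start}
h_R(z_*)\ge e^{-AR^3}\qquad\text{for all large }R .
\end{equation}
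Put $H(z)=h(z)+e^{-A|v|^3}$ and
\[
\Lambda_M(R)=\max\Big\{1,\ \sup\big\{q_M(z)/H(z):\ z\in\widehat\cN,\ |v|\le R\big\}\Big\}.
\]
Clearly $\Lambda_M$ is nondecreasing and $\Lambda_M(R)\le e^{AR^3}$.

\begin{proposition}\label{step}
There exists $K\ge1$ such that, if $M\ge1$, $z\in\widehat\cN$ and $R:=|v|\ge KM$, then
\begin{equation}\label{stepest}
q_M(z)\le(1+R^{-1/2})\,\Lambda_M(R/2)\,H(z).
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are $M_n\ge1$, $R_n$ and $z_n=(x_n,v_n)\in\cN\cap D$ such that $R_n/M_n\to\infty$, $z_n\to z\in\cN$, and \eqref{stepest} fails for $M_n$ at the point $(x_n,R_nv_n)$. Denote by $h_n$, $H_n$ the values of $h$, $H$ at this point. Put $Q_n=\P^{R_n}_{z_n}$ and $E_n=\{\sigma_{M_n}<\tau\}$.

Let $\mathcal K$ be the set of paths $\xi:[0,\infty)\to\R^d$ with initial state $z$ and $I(\xi)\le A+2$. It is compact in $C^1_{loc}$. To each $\xi\in\mathcal K$ we attach a neighborhood
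\[
U_\xi=\{Y:\ \|Y-\xi\|_{T_\xi}<r_\xi\},\qquad0<T_\xi<T_0(\xi),\quad2r_\xi<\min_{[0,T_\xi]}|\dot\xi| .
\]
For large $n$, the speed of a path in $U_\xi$ exceeds $M_n/R_n$ on $[0,T_\xi]$. Hence
\begin{equation}\label{alive}
T_\xi/R_n<\sigma_{M_n}<\tau\qquad\text{on }E_n\cap U_\xi .
\end{equation}
We choose $T_\xi$ and $r_\xi$ according to three cases. Let $\xi^*$ be the path $\xi$ stopped at $T_0(\xi)$.

\smallskip
\emph{Case 1: $\xi^*$ leaves $\overline\Om$.} Choose $T_\xi$ with $\xi(T_\xi)\notin\overline\Om$, and $r_\xi$ smaller than the distance from this point to $\Om$. By \eqref{alive}, $E_n\cap U_\xi$ is empty for large $n$.

\smallskip
\emph{Case 2: $\xi^*\in\cA(z)$ and $I(\xi^*)>S(z)$.} Choose $T_\xi$ with $I_{T_\xi}(\xi)>S(z)$. By \eqref{alive} and Proposition \ref{tube}, we can choose $r_\xi$ and $c_\xi>0$ so that, for large $n$,
\begin{equation}\label{case2}
Q_n(E_n\cap U_\xi)\le e^{-c_\xi R_n^3}h_n .
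\end{equation}

\emph{Case 3: $\xi^*\in\cA(z)$ and $I(\xi^*)=S(z)$.} Since $z\notin\cP$, we can take for $T_\xi$ the time $t_1$ of Lemma \ref{contact}. Put $s=|\dot\xi(t_1)|\in(0,\frac12)$. By concatenation of paths, homogeneity and \eqref{A0},
\[
S(z)-I_{t_1}(\xi)\le S(\xi(t_1),\dot\xi(t_1))\le A_0s^3 .
\]
Put $c_\xi=(A-A_0)s^3/3$. Choose $r_\xi$ so small that \eqref{tubeest} holds with $\eps=c_\xi$, that $A(s-r_\xi)^3\ge A_0s^3+2c_\xi$, and that
\begin{equation}\label{land}
Z_{t_1/R_n}\in\widehat\cN,\quad|V_{t_1/R_n}|\le R_n/2\qquad\text{on }U_\xi\cap\{t_1/R_n<\tau\}.
\end{equation}
The last requirement can be met because $\cN$ is a neighborhood of $\cT$. On $U_\xi$ we also have $|V_{t_1/R_n}|\ge(s-r_\xi)R_n$. Therefore, for large $n$,
\begin{equation}\label{case3}
\E\big[\exp(-A|V_{t_1/R_n}|^3);\ U_\xi,\ t_1/R_n<\tau\big]\le e^{-c_\xi R_n^3}h_n .
\end{equation}
Here and below $\E$ refers to the starting point $(x_n,R_nv_n)$.

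\smallskip
Cover $\mathcal K$ by finitely many of these sets, $U_1,\dots,U_N$, with times $T_1,\dots,T_N$, and let $T=\max T_i$. The complement $\mathcal C$ of $\bigcup U_i$ is closed in $C^1([0,T];\R^d)$. A path with initial state $z$ and $I_T\le A+2$ extends linearly to an element of $\mathcal K$, so it does not belong to $\mathcal C$. By \eqref{LD}, for large $n$,
\begin{equation}\label{outside}
Q_n(\mathcal C)\le e^{-(A+1)R_n^3}\le e^{-R_n^3}H_n .
\end{equation}

Let $\rho$ be the smallest of the numbers $T_i/R_n$ for which $U_i$ belongs to Case 3 and $Y\in U_i$. Put $\rho=\infty$ if there is no such $i$. This is a stopping time for $Z$. By \eqref{alive}, the strong Markov property and \eqref{land},
\[
Q_n(E_n,\ \rho<\infty)\le\E\big[q_{M_n}(Z_\rho);\rho<\tau\big]\le\Lambda_{M_n}(R_n/2)\,\E\big[H(Z_\rho);\rho<\tau\big].
\]
By \eqref{exc} and \eqref{case3}, for some $c>0$,
\[
\E\big[H(Z_\rho);\rho<\tau\big]\le\big(e^{T/R_n}+Ne^{-cR_n^3}\big)h_n .
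\]
Adding the contributions \eqref{case2} and \eqref{outside}, and using $\Lambda_{M_n}\ge1$, we get
\[
Q_n(E_n)\le\big(1+O(R_n^{-1})\big)\Lambda_{M_n}(R_n/2)\,H_n .
\]
Thus \eqref{stepest} holds for large $n$, contrary to our assumption.
\end{proof}

\noindent\textbf{Proof of Proposition I.} By Proposition \ref{step},
\[
\Lambda_M(2R)\le(1+R^{-1/2})\Lambda_M(R)\qquad\forall R\ge KM .
\]
Iterating from $R=KM$ we obtain, for all $R$,
\[
\Lambda_M(R)\le\Lambda_M(KM)\prod_{j\ge0}(1+2^{-j/2})\le Ce^{AK^3M^3}.
\]
Let $\zeta_n=(x_*,nv_*)\in\widehat\cN$. By \eqref{start}, $H(\zeta_n)\le2h(\zeta_n)$ for large $n$. After discarding finitely many terms we have \eqref{key}.\qed

\section{The boundary value problem}

\noindent\textbf{Proof of Theorem A.} Let $\zeta_n$ be as in Proposition I and put
\[
f_n(t,z')=\frac{p_t(\zeta_n,z')}{h(\zeta_n)},\qquad t\in\R,\ z'\in\overline D .
\]
Fix $M\ge1$ and let $n$ be so large that the speed of $\zeta_n$ exceeds $2M$. By the strong Markov property at $\sigma_{2M}$, and by continuity,
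\begin{equation}\label{rep}
f_n(t,z')=\int p_{t-s}(z,z')\,\mu_n(ds,dz)\qquad\text{for }|v'|\le M .
\end{equation}
Here $h(\zeta_n)\mu_n$ is the law of $(\sigma_{2M},Z_{\sigma_{2M}})$ under $\P_{\zeta_n}$, restricted to $\{\sigma_{2M}<\tau\}$. The measure $\mu_n$ is carried by $\{|v|=2M\}$. By \eqref{key}, its total mass is at most $Ce^{CM^3}$.

By Lemma \ref{kernel}, $p_t(z,z')$ is bounded and uniformly continuous on the set where $t\in\R$, $z,z'\in\overline D$, $|v|=2M$ and $|v'|\le M$. The bound does not depend on $M$. Hence the functions $f_n$ are equicontinuous, and bounded by $Ce^{CM^3}$, on $\R\times\overline\Om\times\{|v'|\le M\}$.

A subsequence therefore converges locally uniformly in $\R\times\overline D$ to a continuous function $f$ with $0\le f\le Ce^{C|v|^3}$. This function vanishes for $t\le0$ and on $\R\times\Gamma$. It satisfies \eqref{K} in the sense of distributions, so it is smooth in $(0,\infty)\times D$ by hypoellipticity.

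By the definition of $h$,
\[
\int_0^\infty e^{-t}\int_{\Om\times\{|v'|<1\}}f_n(t,z')\,dz'dt=1 .
\]
By dominated convergence the same holds for $f$. Thus $f\not\equiv0$. Let $t_*=\inf\{t:\ f(t,\cdot)\not\equiv0\}$. By continuity, $f(t_*,\cdot)=0$. The Chapman--Kolmogorov equation and Fatou's lemma give
\[
f(t+s,z')\ge\int_Df(t,z)\,p_s(z,z')\,dz\qquad\forall t,s>0 .
\]
Since $p_s>0$, it follows that $f>0$ in $(t_*,\infty)\times D$. So $f(t_*+\cdot,\cdot)$ has the properties stated in part I.

For part II put $g_n=\int_0^\infty f_n\,dt$. By \eqref{rep},
\[
g_n(z')=\int G(z,z')\,\mu_n(ds,dz),\qquad G=\int_0^\infty p_t\,dt .
\]
By Lemma \ref{kernel}, $G$ is continuous on the compact set $\{|v|=2M,\ |v'|\le M\}$, with a bound independent of $M$. Also $L^*g_n=0$ in $D\cap\{|v'|<M\}$, and $g_n=0$ on the corresponding part of $\Gamma$. As before, a further subsequence converges locally uniformly in $\overline D$ to a function $g\le Ce^{C|v|^3}$, with $L^*g=0$ in $D$ and $g=0$ on $\Gamma$. By Fatou's lemma, $g\ge\int_0^\infty f\,dt>0$ in $D$.\qed

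\bigskip
The uniqueness theorems are proved by means of the backward equation. If $f$ solves \eqref{K}, then $u(t,x,v)=e^{-\gamma dt}f(t,x,-v)$ satisfies $\partial_tu=Lu$ with $\gamma$ replaced by $-\gamma$. From now on $Z$ denotes the process with friction $-\gamma$. Let $\pi_R^i$ be the first time when $|V^i|\ge R$, and put $\pi_R=\min_i\pi^i_R$.

By It\^o's formula, $u(t-s,Z_s)$ is a local martingale for $s<t\wedge\tau$. It is bounded up to time $\pi_R$. If $\tau<\infty$ then $(X_\tau,-V_\tau)\in\Gamma$. Consequently, if $f$ is a null solution and $R>|v|$,
\begin{equation}\label{stop}
u(t,z)=\E_z\big[u(t-\pi_R,Z_{\pi_R});\ \pi_R<t\wedge\tau\big].
\end{equation}
If $f$ is any nonnegative solution then, for every stopping time $\rho$,
\begin{equation}\label{super}
\E_z\big[u(t-\rho,Z_\rho);\ \rho<t\wedge\tau\big]\le u(t,z).
\end{equation}
We need two lemmas.

\begin{lemma}\label{accel}
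There is an absolute constant $c_0>0$ such that, given $z$, $i$ and $T,\ell>0$, for all sufficiently large $R$,
\[
\P_z\Big(\pi^i_R\le T,\ \operatorname*{osc}_{[0,\pi_R^i]}X^i\le\ell\Big)\le e^{-c_0R^3/\ell}.
\]
\end{lemma}

\begin{proof}
On this event, consider the interval between $\pi^i_R$ and the last preceding time when $|V^i|=R/2$. During this interval $X^i$ moves monotonically with speed at least $R/2$, so its length is at most $2\ell/R$. The drift changes $V^i$ by at most $|\gamma|\ell+2\ell\|F\|_\infty/R$. Hence, for large $R$, $B^i$ oscillates by at least $R/3$ on some subinterval of $[0,T]$ of length at most $2\ell/R$. By the reflection principle this has probability at most $C(1+TR/\ell)e^{-cR^3/\ell}$, with absolute constants $C,c>0$.
\end{proof}

\begin{lemma}\label{oned}
Let $d=1$, $F=0$ and $\Om=(0,\ell)$. Let $w:(0,\infty)\times D\to[0,\infty]$ be a locally integrable Borel function which vanishes for $s\ge T$. Assume that
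\begin{equation}\label{wsuper}
\E_z\big[w(s+\rho,Z_\rho);\ \rho<\tau\big]\le w(s,z)
\end{equation}
for all $(s,z)$ and every stopping time $\rho$. Then, as $R\to\infty$,
\[
w_R(s,z):=\E_z\big[w(s+\pi_R,Z_{\pi_R});\ \pi_R<\tau\big]\to0\quad\text{for a.e. }(s,z).
\]
\end{lemma}

\begin{proof}
By \eqref{wsuper} and the strong Markov property, $w_R$ is nonincreasing in $R>|v|$. Denote its limit by $w_\infty$. We extend all functions by zero for $x\notin\Om$. For a Borel function $\phi\ge0$, a number $\theta>0$ and an interval $J$, put
\[
[\phi](v;\theta,J)=\int_\theta^\infty\!\!\int_J\phi(s,x,v)\,dx\,ds .
\]
Since $F=0$, neither $V$ nor the displacement $\Delta_t=\int_0^tV$ depends on the initial position. Let $\rho$ be a stopping time of $V$. Let $E$ be an event determined by $V$ up to time $\rho$, on which $\rho<\infty$ and $V_\rho=v'$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_\theta^\infty\!\!\int_J\E_{(x,v)}\big[\phi(s+\rho,Z_\rho);E\big]dx\,ds=\E_v\big[[\phi](v';\theta+\rho,J+\Delta_\rho);E\big].
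\end{equation}
Denote by $\rho_0$ the first zero of $V$.

\smallskip
\emph{Step 1.} We show that, for $\theta>0$ and $0<a<\ell/2$, there is a constant $C$ such that
\begin{equation}\label{apriori}
[w](0;\theta,\Om)<\infty,\qquad[w](R;\theta,(a,\ell))\le e^{CR^3}\ \text{ for large }R .
\end{equation}
Put $J_0=(a/2,\ell-a/4)$. By local integrability there is $v_0\in(0,1)$ with $[w](v_0;\theta/2,J_0)<\infty$. Start $V$ at $v_0$ and let $\rho$ be its hitting time of $v'$, where $v'=0$ or $v'=R$. Let $E$ be the event that $\rho\le\theta/2$, $V>0$ on $[0,\rho)$, and $a/4\le\Delta_\rho\le a/2$.

On $E$ we have $J_0+\Delta_\rho\supset(a,\ell)$. Moreover $X$ increases up to time $\rho$, so $X_\rho<\ell$ implies $\rho<\tau$. By \eqref{wsuper} and \eqref{fub},
\[
\P_{v_0}(E)\,[w](v';\theta,(a,\ell))\le[w](v_0;\theta/2,J_0).
\]
For $v'=0$, the support theorem gives $\P_{v_0}(E)>0$. Together with the same argument for the reflection $(x,v)\mapsto(\ell-x,-v)$, this proves the first assertion.

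For $v'=R$ put $\beta=4R^2/(3a)$. Suppose that $|V_t-v_0-\beta t|<v_0/2$ for $t\le2R/\beta$. Then $\rho=O(1/R)$ and $\Delta_\rho=3a/8+O(1/R)$, so $E$ occurs when $R$ is large. By the Cameron--Martin formula and \eqref{girs}, $\P_{v_0}(E)\ge e^{-CR^3}$. This proves the second assertion.

\smallskip
\emph{Step 2.} For $v\ne0$ define the decreasing limit
\[
w^+(s,z)=\lim_{R\to\infty}\E_z\big[w(s+\pi_R,Z_{\pi_R});\ \pi_R<\tau\wedge\rho_0\big]\le w(s,z).
\]
We show that, for every $v\neq0$, $w^+(\cdot,\cdot,v)=0$ a.e. By reflection we may assume that $v>0$.

Fix $\theta$ and $a$, let $C$ be as in \eqref{apriori}, and choose $0<\kappa<c_0/C$. Let $b\in[a,\ell]$ and suppose that
\begin{equation}\label{ind}
[w^+](v;\theta,(b,\ell))=0\qquad\forall v>0 .
\end{equation}
This is trivially true for $b=\ell$. Put $b'=\max(a,b-\kappa)$, fix $v>0$ and let $R$ be large. By \eqref{fub} and \eqref{apriori}, the expectation in the definition of $w^+$ is finite for a.e. $s>\theta$ and $x>a$. At such points the strong Markov property and dominated convergence give
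\[
w^+(s,z)=\E_z\big[w^+(s+\pi_R,Z_{\pi_R});\ \pi_R<\tau\wedge\rho_0\big].
\]
Integrate over $s>\theta$, $x\in(b',\ell)$ and apply \eqref{fub}. Trajectories with $\pi_R>T$ do not contribute. By \eqref{ind} at velocity $R$, neither do those with $\Delta_{\pi_R}>\kappa$. By Lemma \ref{accel} and \eqref{apriori},
\[
[w^+](v;\theta,(b',\ell))\le e^{-c_0R^3/\kappa}e^{CR^3}\to0\qquad\text{as }R\to\infty .
\]
Thus \eqref{ind} holds with $b'$ in place of $b$. After finitely many steps we reach $b=a$. Since $a$ and $\theta$ are arbitrary, the claim follows.

\smallskip
\emph{Step 3.} Distinguishing whether $\rho_0$ occurs before or after $\pi_R$, and using \eqref{wsuper}, we obtain
\[
w_\infty(s,z)\le w^+(s,z)+\E_z\big[w(s+\rho_0,Z_{\rho_0});\ \rho_0<\tau\big].
\]
By Step 2 and \eqref{fub}, for $M>0$,
\[
[w_\infty](\pm M;\theta,\Om)\le\eps_M\,[w](0;\theta,\Om),\qquad\eps_M=\P_M(\rho_0<\infty,\ \Delta_{\rho_0}\le\ell).
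\]
On the last event, $V$ falls from $M$ to $M/2$ within time $2\ell/M$, while the drift contributes at most $|\gamma|\ell$. Hence $\eps_M\to0$ as $M\to\infty$.

Finally, if $|v|<M$ and $w(s,z)<\infty$, dominated convergence gives
\[
w_\infty(s,z)=\E_z\big[w_\infty(s+\pi_M,Z_{\pi_M});\ \pi_M<\tau\big].
\]
By \eqref{fub}, $[w_\infty](v;\theta,\Om)\le2\eps_M[w](0;\theta,\Om)$ for a.e. $v\in(-M,M)$. Letting $M\to\infty$ and using \eqref{apriori}, we conclude that $w_\infty=0$ a.e.
\end{proof}

\noindent\textbf{Proof of Theorem B.} Let $u_1,u_2$ correspond to two nonnegative solutions with the same data, and put $u=u_1+u_2$. Fix $t\in(0,T)$. For $0<s<t$ and $z\in D$ define
\[
e^i_R(s,z)=\E_z\big[u(t-s-\pi^i_R,Z_{\pi^i_R});\ \pi^i_R<(t-s)\wedge\tau\big].
\]
By \eqref{super}, $e^i_R$ is nonincreasing in $R>|v|$. By \eqref{stop}, applied to $u_1-u_2$,
\[
|u_1-u_2|(t-s,z)\le\sum_{i=1}^de^i_R(s,z).
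\]
It suffices to show that $e^i_R\to0$ a.e. for each $i$. We take $i=1$.

Write $z=(y,\hat z)$, where $y=(x_1,v_1)$ and $\hat z$ collects the other coordinates. Since $F=0$ and $\Om$ is a box, the pairs $(X^i,V^i)$ are independent and $\tau$ is the least of their exit times $\tau^i$. Fix $z_0=(y_0,\hat z_0)\in D$. Let $\hat p_s$ be the product of the absorbed densities of the pairs with $i\ge2$. It is positive. Put
\[
w(s,y)=\int u(t-s,y,\hat z)\,\hat p_s(\hat z_0,\hat z)\,d\hat z\qquad\text{for }0<s<t,
\]
and $w=0$ for $s\ge t$. When $d=1$ this means $w(s,y)=u(t-s,y)$.

Let $\rho$ be a stopping time of $Z^1=(X^1,V^1)$. By independence and the Chapman--Kolmogorov equation,
\begin{multline}\label{marg}
\E_y\big[w(s+\rho,Z^1_\rho);\ \rho<\tau^1\big]\\
=\int\E_{(y,\hat z)}\big[u(t-s-\rho,Z_\rho);\ \rho<(t-s)\wedge\tau\big]\,\hat p_s(\hat z_0,\hat z)\,d\hat z .
\end{multline}
Hence \eqref{super} implies \eqref{wsuper}. It also implies that
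\[
\E_{y_0}\big[w(s,Z^1_s);\ s<\tau^1\big]\le u(t,z_0)\qquad\forall s>0 .
\]
The absorbed density of $Z^1$ is continuous and positive, so $w$ is locally integrable.

By Lemma \ref{oned}, and by \eqref{marg} with $\rho=\pi^1_R$,
\[
\int e^1_R(s,y,\hat z)\,\hat p_s(\hat z_0,\hat z)\,d\hat z\to0\qquad\text{for a.e. }(s,y).
\]
By monotonicity, $e^1_R\to0$ a.e. Thus $u_1=u_2$ a.e. in $(0,t)\times D$. Since $t<T$ is arbitrary and the solutions are continuous, they coincide.\qed

\bigskip
\noindent\textbf{Proof of Corollary B1.} If $d=1$, then $\Om$ is an interval and Theorem B applies. If $d\ge2$, then $\Om$ satisfies (G). The solution constructed in Theorem A has the same data as the zero solution and differs from it on every time interval.\qed

\bigskip
\noindent\textbf{Proof of Theorem C.} Put $\ell=\operatorname{diam}\Om$ and $c=c_0d^{-3/2}/2$. For $R>|v|$ we have $|V_{\pi_R}|\le\sqrt d\,R$. On the event $\{\pi_R<t\wedge\tau\}$, the event in Lemma \ref{accel} occurs, with $T=t$, for some $i$. By \eqref{stop}, for large $R$,
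\[
|u(t,z)|\le C\,e^{c_0R^3/(2\ell)}\,e^{-c_0R^3/\ell}.
\]
Letting $R\to\infty$ we obtain $u=0$.\qed

\end{document}
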